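# SELF-GRAVITY OF TRAPPED RADIATION AND THE EVIDENCE FOR BLACK HOLE EVENT HORIZONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accreting black hole candidates lack the thermal emission that a surface would produce. This is evidence for event horizons only if a surface would have had time to brighten. Existing estimates of that time diverge for very compact surfaces, which trap nearly all of their own radiation. We show that the divergence disappears once the gravity of the trapped radiation is included. Above a slowly evolving spherical surface, anywhere between the Schwarzschild radius and the photon sphere, radiation can store at most $2.7\,g\,Mc^2(GL/c^5)^{1/2}$ of heat. Here $L$ is the thermal luminosity and $g$ counts particle species. The bound is independent of compactness and does not assume that emission balances accretion. At a conservative accretion rate, a thermalizing, non-absorbing surface in Sgr A* could stay below the infrared limit for at most $7\times10^4$ yr. This closes the range of compactness left open by earlier work. An absorbing surface must keep at least $10^{-10}$ of the power that strikes it, however compact it is.

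## 1. Introduction

Many X-ray binaries, and the nuclei of most galaxies, contain dark objects too massive to be neutron stars. To identify them as black holes, one would like to show that they have no surface.

Accretion offers a way to do so. In an advection-dominated accretion flow (ADAF), gas reaches the central object with nearly all of its energy [1]. A horizon hides this energy, whereas a surface should return it as thermal radiation. Menou, Quataert & Narayan [2] reviewed the spectra of Sgr A* and of quiescent X-ray binaries, and concluded that these sources have horizons.

The argument assumes that the energy is returned promptly. Light emitted just outside the Schwarzschild radius, however, almost always falls back. In present calculations, a sufficiently compact surface can hold the accreted energy in trapped light for longer than the age of the Universe.

Those calculations neglect the gravity of the trapped light. We include it, and obtain a limit on the time for which a surface can remain dark. The limit stays finite as the surface approaches the Schwarzschild radius.

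In §2, we summarize the existing evidence and its loopholes. In §3, we bound the redshift, luminosity and heat content of the layer above a surface. In §4, we convert these bounds into a limit on time and apply it to Sgr A* and to an X-ray binary.

## 2. Existing Evidence for Event Horizons

### 2.1 Evidence based on Missing Surface Emission

Quiescent black hole binaries are much fainter than comparable neutron star binaries [3], and XTE J1118+480 shows no thermal component [4]. Infrared and optical limits exclude a surface in steady state in Sgr A* [5–7], in M87 [8] and in a sample of other nuclei [9].

Faraji & Broderick [10] have shown that an opaque atmosphere of accreted gas can shine even when the surface beneath it is cold. Their solutions are steady and are set in a fixed Schwarzschild metric.

### 2.2 Loopholes based on Trapping and Absorption

Extreme compactness has long been seen as a way around these tests [11]. If $\mu=1-2GM/Rc^2$ is small, only a fraction of order $\mu$ of the light leaving a surface of radius $R$ escapes. A steady state is then reached only after a time [12,13]

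$$t\sim \frac{GM}{c^3\mu}. \tag{1}$$

Taking Sgr A* to have accreted for $3.8\times10^8$ yr, Carballo-Rubio et al. [14,15] found that a non-absorbing surface is allowed if $\mu\lesssim10^{-18}$. Causality requires $\mu\geq4G\dot M/c^3\gtrsim6\times10^{-24}$ [16]. More than five decades in $\mu$ thus remain open.

The object may also keep a fraction $\kappa$ of the energy that strikes it [14,15], or have a very large heat capacity [17]. Since $\kappa=0$ is allowed in the range above, the data have so far given no lower limit on $\kappa$.

### 2.3 Can Light Be Trapped Without Limit?

Thermal radiation strongly alters the metric near a would-be horizon. This was found by Zurek & Page [18] and studied further by 't Hooft [19] and Kim [20]. Mathur & Mehta [21] used the effect to argue that an extremely compact object must be at the Hawking temperature. The scaling $L\propto\mu^2$ found below is implicit in these works. What we add are explicit inequalities that hold for general matter, and their use to replace Eq. (1).

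## 3. Self-Gravitating Surface Layers

### 3.1 Basic Assumptions

We set $G=c=k_B=1$, so that luminosities are in units of $c^5/G=3.6\times10^{59}$ erg s$^{-1}$. The central body has areal radius $R$. We assume nothing about its interior, and it may expand or contract. The *layer* is the region between $R$ and the photon sphere, $r_1=3M$. We make three assumptions about it.

**(i)** General relativity holds. The layer is spherical, and evolves slowly enough to be static at each instant:

$$ds^2=-N^2dt^2+\frac{dr^2}{u}+r^2d\Omega^2,\qquad u=1-\frac{2m(r)}{r}>0. \tag{2}$$

It joins a Schwarzschild exterior, so $N=\sqrt u$ at $r_1$. We define $M=m+4\pi r^3p_r$ at $r_1$, which is the total mass apart from a negligible pressure term.

**(ii)** The density and the radial and tangential pressures obey $0\le p_r,p_t\le\rho$. The layer holds a fraction $f=1-m(R)/M\le10^{-3}$ of the mass. Within these limits it may contain any amount of gas.

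**(iii)** The layer contains thermal radiation at a local temperature $T_{\rm loc}=\theta(r)T/N$, with $0\le\theta\le1$. Thus $T$ is the highest redshifted temperature in the layer, and

$$p_r\ge\tfrac13aT_{\rm loc}^4,\qquad \rho+p_r\ge\tfrac43aT_{\rm loc}^4,\qquad s\le\tfrac43\,g\,aT_{\rm loc}^3. \tag{3}$$

Here $a$ is the radiation constant and $s$ is the entropy density of the radiation, pairs included. The factor $g$ counts the available species relative to photons. The whole Standard Model, together with gravitons, has $g<55$.

We call the layer *isothermal* if $\theta\equiv1$. This describes a thermalizing surface in equilibrium with its own radiation, which is the case considered in [5–7]. In an opaque atmosphere heated from above, as in [10], the maximum $T$ is reached at the photosphere. In either case a distant observer sees a blackbody of radius $\sqrt{27}M$, with luminosity $L=27\pi aM^2T^4$. It is convenient to use

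$$\lambda=\frac{32\pi}{3}aM^2T^4=\frac{32}{81}L. \tag{4}$$

We take $\lambda\le10^{-14}$, which corresponds to $L\le9\times10^{45}$ erg s$^{-1}$.

These assumptions involve two idealizations. We omit the stress of the infalling stream, which is checked in §4.2. We also fill in the cone of directions from which no photons arrive in a transparent layer. That cone covers a fraction $\sim N^2$ of the sky, and affects the bounds below at relative order $\lambda^{1/2}\ln(1/\lambda)$.

From here on, $\mu=1-2m(R)/R$ denotes the compactness of the body itself, and we write $N_0=N(R)$ and $N_1=N(r_1)$. The surfaces discussed in §2 all have $R>2M$. Because some mass lies above the surface, $R<2M$ is also possible without a horizon. We call such a surface *submerged*. It necessarily has $\mu<f$.

### 3.2 Structure of the Layer

The Einstein equations give $m'=4\pi r^2\rho$ and $N'/N=(m+4\pi r^3p_r)/(r^2u)$. We introduce the Komar mass $K$ and a ratio $Q$:

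$$K=r^2\sqrt u\,N'=\frac{N(m+4\pi r^3p_r)}{\sqrt u},\qquad Q=\frac{\sqrt u}{N}. \tag{5}$$

They satisfy

$$K'=\frac{4\pi r^2(\rho+p_r+2p_t)}{Q},\qquad \frac{Q'}{Q}=-\frac{4\pi r(\rho+p_r)}{u}, \tag{6}$$

with $K=M$ and $Q=1$ at $r_1$. It follows that $Q\ge1$, and then from (ii) that $0\le K'\le4m'$. Hence

$$(1-4f)M\le K\le M. \tag{7}$$

Since $K>0$, we may use $N$ as the radial coordinate:

$$\frac{dr}{dN}=\frac{r^2QN}{K},\qquad \frac{dQ}{dN}=-\frac{4\pi r^3(\rho+p_r)}{NK}. \tag{8}$$

For $r>2M$, the inequalities $m\le M$ and $K\le M$ give $N'\le(\sqrt{1-2M/r})'$. They also give $N_1^2\ge1-2M/r_1=1/3$. Integrating inward,

$$N^2\ge1-\frac{2M}{r}, \tag{9}$$

which is trivially true for $r\le2M$ as well.

### 3.3 Limits on the Redshift and the Luminosity

The central result of this section is the following. Let $v=N_0^{-2}-N^{-2}$, which runs from $0$ at the surface to $D=N_0^{-2}-N_1^{-2}$ at $r_1$. *If $R\ge2M$, then*

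$$\int_0^D\theta^4\,v\,dv\le\frac{1}{2\lambda}. \tag{10}$$

To prove this, we integrate the first of Eqs. (8), using $K\le M$, $R\ge2M$ and Eq. (9):

$$\frac1M\int_{N_0}^{N_1}QN\,dN\le\frac1R-\frac1{r_1}\le\frac{1}{2M}\left(1-\frac{2M}{r_1}\right)\le\frac{N_1^2}{2M}. \tag{11}$$

Therefore $\int(Q-1)N\,dN\le N_0^2/2$. Since $Q=1$ at $N_1$, an integration by parts gives

$$\int_{N_0}^{N_1}\left(-\frac{dQ}{dN}\right)(N^2-N_0^2)\,dN\le N_0^2. \tag{12}$$

The second of Eqs. (8), with $r\ge2M$, $K\le M$ and Eq. (3), gives $-dQ/dN\ge4\lambda\theta^4N^{-5}$. Finally, $(N^2-N_0^2)N^{-5}dN=\tfrac12N_0^2\,v\,dv$. The factor $N_0^2$ cancels from Eq. (12), and Eq. (10) follows.

For an isothermal layer, Eq. (10) reads $D\le\lambda^{-1/2}$, so that

$$N_0^{-2}\le\lambda^{-1/2}+3\qquad(R\ge2M). \tag{13}$$

In the Schwarzschild metric the surface redshift diverges as $R\to2M$. For a surface that shines, it saturates at $\lambda^{-1/4}$.

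A second inequality holds for isothermal layers at any $R$, submerged or not. We evaluate Eq. (5) at the surface and use $K\le M$, Eq. (3) and $R\ge2m(R)=2(1-f)M$. This gives

$$\sqrt\mu\ \ge\ (1-f)N_0+(1-f)^3\lambda N_0^{-3}. \tag{14}$$

Dropping the first term on the right, we find

$$N_0^{-2}\le(1-f)^{-2}\mu^{1/3}\lambda^{-2/3}. \tag{15}$$

If instead we minimize the right side over $N_0$, we find $\mu^2\ge(256/27)(1-f)^6\lambda$. In ordinary units,

$$L\le\frac{3^7}{2^{13}}\,\frac{\mu^2}{(1-f)^6}\,\frac{c^5}{G}<0.27\,\mu^2\,\frac{c^5}{G}. \tag{16}$$

A thermal surface of given compactness thus has a maximum luminosity.

### 3.4 Limit on the Stored Heat

Let $S$ be the entropy of the radiation in the layer. We refer to $TS$ as the stored heat. We now show that

$$TS\le E_*\equiv4.3\,g\,M\epsilon, \tag{17}$$

where

$$\epsilon=\begin{cases}\lambda^{1/2}, & R\ge2M,\ \text{any profile }\theta(r),\\[2pt] \max\{\lambda^{1/2},(\lambda\mu)^{1/3}\}, & R<2M,\ \text{isothermal}.\end{cases} \tag{18}$$

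In the first case $E_*\simeq2.7\,gM\sqrt L$, with no dependence on the position of the surface.

The proper volume element is $4\pi r^2dr/\sqrt u=4\pi r^4dN/K$. Equations (3) and (7) therefore give

$$TS\le\frac{8g\lambda M}{1-4f}\int_{N_0}^{N_1}\left(\frac{r}{2M}\right)^4\frac{\theta^3\,dN}{N^3}. \tag{19}$$

Where $N\le10^{-2}$, Eq. (9) gives $(r/2M)^4\le1.0005$. Where $N>10^{-2}$, we use $r\le3M$. That range contributes at most $(3/2)^4\times5000<0.003\,\lambda^{-1/2}$ to the integral. Since $dv=2\,dN/N^3$,

$$TS\le\frac{g\lambda M}{1-4f}\left[4.002\int_0^D\theta^3dv+0.024\,\lambda^{-1/2}\right]. \tag{20}$$

For a submerged isothermal layer, the remaining integral is $D\le N_0^{-2}$, and Eq. (15) gives Eq. (17).

For $R\ge2M$, we bound the integral by means of Eq. (10). The maximum of $\theta^3-w\theta^4$ over $0\le\theta\le1$ is

$$h(w)=\begin{cases}1-w, & 0\le w\le3/4,\\ 27/(256\,w^3), & w\ge3/4,\end{cases} \tag{21}$$

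and $\int_0^\infty h\,dw=9/16$. Setting $w=\alpha v$, for any $\alpha>0$, we obtain

$$\int_0^D\theta^3dv\le\alpha\int_0^D\theta^4v\,dv+\frac{9}{16\alpha}\le\frac{\alpha}{2\lambda}+\frac{9}{16\alpha}. \tag{22}$$

The choice $\alpha=(9\lambda/8)^{1/2}$ makes the right side $3/\sqrt{8\lambda}<1.061\,\lambda^{-1/2}$. Equation (20) then gives Eq. (17), with coefficient below $4.29$.

### 3.5 Sharpness and Stability

The bounds may be compared with the known thin-layer solution for an isothermal photon gas [18,20]. This subsection works to leading order in the thickness of the layer. The inequalities above do not depend on it.

We put $r=2M$ and $K=M$ in the second of Eqs. (8), which gives $Q=1+\lambda/N^4$. The first of Eqs. (8) then gives $1-2M/R=N_0^2-\lambda/N_0^2$. In terms of $y=\lambda/N_0^4$,

$$\lambda=\frac{\mu^2y}{(1+y)^4},\qquad TS=4M\sqrt{\lambda y},\qquad M-m(R)=\mu M\,\frac{y(3+y)}{(1+y)^2}. \tag{23}$$

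At fixed $\mu$ these expressions satisfy $dM=T\,dS$, as they must. A layer heated on a rigid body moves toward larger $y$, and passes three special points.

- At $y=1/3$ the luminosity peaks, saturating Eq. (16).
- At $y=1$ we have $R=2M$, and Eq. (13) is saturated. The stored heat is $4M\sqrt\lambda$, so for $g=1$ the constant $4.3$ in Eq. (17) cannot be lowered below $4$.
- At $y=3$ the entropy and the mass of the layer are both maximal, with $M-m(R)=\tfrac98\mu M$. No static layer can hold more.

By the turning-point criterion [22], the solutions with $y>3$ are unstable. A stable photon layer therefore has $TS\le4\sqrt3\,M\sqrt\lambda$, even when submerged.

## 4. Applications

### 4.1 How Long Can a Surface Remain Dark?

Let $H$ be the accretion power dissipated in the layer or on the surface, measured at infinity. For an ADAF, $H\simeq(1-N_0)\dot M\gtrsim0.4\dot M$. An observation supplies an upper limit $T_0$ on the temperature, and we call the source *dark* when $T\le T_0$. We write $L_0$, $\epsilon_0$ and $E_{*0}$ for the values at $T_0$. For a submerged surface, these are evaluated at the largest $\mu$ reached. We neglect the fractional change in $M$.

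*If the source is dark throughout an interval of length $t$, then*

$$\int_0^tH\,dt'\le E_{*0}+\tfrac43gL_0\,t+T_0\,\Delta S_B, \tag{24}$$

*where $\Delta S_B$ is the entropy gained by the body and the gas.*

To see this, note that dissipation at a redshifted temperature no higher than $T$ creates entropy at a rate of at least $H/T$. The escaping radiation has occupation numbers no larger than those of a blackbody at $T$, so it removes entropy at a rate of at most $4gL/3T$. Heat conduction and motion of the surface cannot lower the total entropy. Since $L/T$ increases with $T$,

$$\frac{d(S+S_B)}{dt}\ge\frac{H-\tfrac43gL}{T}\ge\frac{H-\tfrac43gL_0}{T_0}. \tag{25}$$

Initially $S\ge0$. At the end, $S\le E_*/T\le E_{*0}/T_0$, because $E_*/T$ also increases with $T$. Integrating Eq. (25) gives Eq. (24).

We can also express the result through the absorption coefficient of [14,15]. Consider an isothermal layer whose radiation loses, to the body and the gas, at most a fraction $\kappa$ of the power arriving at the surface. That power is $H+P$, where $P$ is carried by returning radiation. The local radiation flux is at most $gaT_{\rm loc}^4/4$, so

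$$P\le\frac38\,g\lambda\left(\frac{R}{2M}\right)^2N_0^{-2}\le0.38\,g\,\epsilon. \tag{26}$$

For $N_0\le10^{-2}$, the last step follows from Eqs. (9), (13) and (15). For larger $N_0$ it follows from $R\le3M$.

Work done by the surface carries no entropy, so

$$T\,\frac{dS}{dt}\ge(1-\kappa)H-\kappa P-\tfrac43gL. \tag{27}$$

We now take $H$ to be a lower limit on the heating rate and integrate as before. *No dark interval can last longer than*

$$t_*=\frac{4.3\,gM\epsilon_0}{(1-\kappa)H-\tfrac43gL_0-0.38\,\kappa g\epsilon_0}, \tag{28}$$

*provided the denominator is positive.* Equation (28) replaces Eq. (1). For $R\ge2M$ it does not contain $\mu$.

A stronger conclusion holds whenever $T$ is a single-valued function of $S$. For a photon layer, §3.5 shows that this is so on the stable branch of a rigid body, and also on a body that keeps $R/M\ge2$ fixed. In every dark state, $S$ increases at a rate of at least $E_{*0}/(T_0t_*)$. No dark value of $S$ can therefore be visited twice, and all such values lie below $E_{*0}/T_0$. In this case $t_*$ bounds the *total* time spent dark, not just each interval.

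### 4.2 Sgr A*

We take $M=4.3\times10^6M_\odot$ and a distance of 8.3 kpc [23]. A surface at $T_0=1400$ K would produce a steady 1.8 mJy at 2.2 $\mu$m. This exceeds the median flux density of the whole source, $1.1\pm0.3$ mJy [24]. The corresponding limits are

$$L_0=3.0\times10^{34}\ {\rm erg\ s^{-1}},\qquad\lambda_0^{1/2}=1.8\times10^{-13}. \tag{29}$$

We adopt $H=2\times10^{37}$ erg s$^{-1}$, corresponding to $\dot M=10^{-9}M_\odot$ yr$^{-1}$. This is well below the rates favored by accretion models [25]. It gives $L_0/H\approx10^{-3}$, the ratio used in [15].

For an isothermal layer with $R\ge2M$, Eq. (13) limits the local temperature to $T\lambda^{-1/4}=3.3\times10^9$ K, whatever the value of $T$. Only photons, electron pairs, neutrinos and gravitons are then available, and $g<7$. In the other cases we use $g=55$. The results are listed in Table 1.

**Table 1.** Limits on the stored heat and on the length of a dark interval for a non-absorbing surface in Sgr A*.

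| Surface and layer | $g$ | $E_{*0}$ (erg) | Longest dark interval (yr) |
|---|---|---|---|
| $R\ge2M$, isothermal | 7 | $4\times10^{49}$ | $7\times10^4$ |
| $R\ge2M$, any temperature profile | 55 | $3\times10^{50}$ | $6\times10^5$ |
| Submerged, isothermal, $\mu\le1.8\times10^{-13}$ | 55 | $3\times10^{50}$ | $6\times10^5$ |
| Submerged, isothermal, $\mu\le10^{-3}$ | 55 | $6\times10^{53}$ | $1\times10^9$ |

The first row covers every compactness of the surfaces considered in §2.2. The time is more than 5000 times shorter than the accretion time assumed there. The last row is a worst case, which for a photon layer lies far along the unstable branch.

The range $\mu\lesssim10^{-18}$ is therefore closed. By Eq. (16), a body that keeps such a value of $\mu$ is always dark, so it cannot escape the limit by flaring. Within the times in Table 1, it must absorb the heat, become less compact, or lose its static layer.

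Equation (16) also restricts steady isothermal models. To radiate $2\times10^{37}$ erg s$^{-1}$, a surface needs $\mu\ge1.4\times10^{-11}$. Steady emission at this level from a surface a Planck length above the horizon is inconsistent with the field equations.

For the isothermal case with $R\ge2M$, Eq. (28) shows that remaining dark for a time much longer than $7\times10^4$ yr requires

$$\kappa\gtrsim1.1\times10^{-10} \tag{30}$$

at every compactness. The accreted gas cannot provide the necessary sink. Equation (24) requires an entropy uptake of about $3\times10^9$ per accreted baryon, whereas the gas itself holds at most of order $10^2$.

The slow-evolution assumption is well satisfied. The time $t_*$ is far longer than the light-crossing time of the layer, which is under an hour. When the layer approaches its capacity, the stress of the infalling stream is smaller than that of the radiation by a factor $\dot M/\lambda_0^{1/2}\sim10^{-9}$. The stream matters only when $N_0^2\lesssim\dot M$, which is the regime addressed by the causality bound [16].

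### 4.3 XTE J1118+480

This binary has $M\approx8M_\odot$ and a thermal luminosity below $9.4\times10^{30}$ erg s$^{-1}$ in quiescence [4]. With $g=55$ and $R\ge2M$, we find $E_{*0}=1.1\times10^{43}$ erg. For a non-absorbing surface,

$$t_*\approx3.4\left(\frac{10^{35}\ {\rm erg\ s^{-1}}}{H}\right){\rm yr}. \tag{31}$$

This number is only illustrative, since $H$ is uncertain and the luminosity limit was derived for hydrogen-atmosphere spectra. It does show that, for stellar masses, $t_*$ can be shorter than the period over which a source has been observed.

### 4.4 What Is Not Excluded

We have not treated rotation, or rapid time dependence of the layer. We have also identified $T$ with the observed temperature. If a hot base were hidden by an opaque blanket that transmits a fraction $1/\chi$ of the blackbody luminosity, Eq. (17) would still hold. For $R\ge2M$, $E_{*0}$ would then be larger by $\chi^{1/2}$, and we have not bounded $\chi$.

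Most importantly, a body that absorbs heat and stays cold satisfies Eq. (24), as a black hole does. Our results say how much such a body must absorb. They do not rule it out.

## 5. Conclusion

The absence of surface emission from ADAFs has been open to the objection that a very compact surface traps its own light. Within spherical symmetry and slow evolution, this objection fails. The trapped light gravitates, and above any surface outside the Schwarzschild radius it can hold only a fraction $\sim g(GL/c^5)^{1/2}$ of the central mass-energy as heat. For Sgr A*, that amounts to less than $10^5$ yr of accretion onto a thermalizing surface.

The darkness of a long-lived source therefore implies that the accreted energy enters the central object and stays there, which is the property of a horizon that the ADAF test was meant to probe. Since $t_*$ scales as $M\sqrt{L_0}/H$, quiescent binaries with well-measured accretion rates could establish this without any assumption about their past.
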